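\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\title{A Short Proof of Conditional Stability\\ for a Single Interior Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a complex coefficient in the principal part of a second order elliptic equation from one solution known throughout the domain. Honda, McLaughlin and Nakamura proved H\"older stability for admissible pairs of piecewise analytic coefficients by means of subanalytic geometry. We give a short proof of both their interior estimate and their estimate up to the boundary. On each component of the set where the two coefficients differ, admissibility confines the difference to one sector, so a single application of Green's formula gives a weighted estimate. The weight is removed by integrating by parts on a small ball. Only one of the two coefficients has to be piecewise analytic. We also make explicit a nondegeneracy condition which the original proof uses and without which the estimate is false.
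\end{abstract}

\section{Introduction}

We begin with the assumptions and the two problems, forward and inverse, that make up the setting of Honda, McLaughlin and Nakamura (\cite{HMN}).

\medskip
\noindent{\it Assumption 1:}
The domain $\Omega\subset\mathbb R^n$, $n\ge2$, is bounded and of class $C^2$. The matrix $A=(a_{ij})$ has entries in $C^1(\overline\Omega)$ and is Hermitian and positive definite on $\overline\Omega$. The functions $\gamma\in C^1(\overline\Omega)$ and $\rho\in C^0(\overline\Omega)$ are either both real and positive on $\overline\Omega$, or satisfy $\operatorname{Re}\gamma>0$, $\operatorname{Im}\gamma>0$ and $\operatorname{Im}\rho\le0$ there. Finally, $\omega^2\ge0$ and $g\in H^{3/2}(\partial\Omega)$.

\medskip
The forward problem is
\begin{equation}\label{eq:fp}
L_\gamma u:=\nabla\cdot(\gamma A\nabla u)+\omega^2\rho u=0\quad\text{in }\Omega,
\qquad u=g\quad\text{on }\partial\Omega .
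\end{equation}

\noindent{\it Assumption 2:}
In the real case, $u=0$ is the only solution of \eqref{eq:fp} with $g=0$.

\medskip
\noindent Standard elliptic theory then provides exactly one solution $u\in H^2(\Omega)$.

\medskip
\noindent{\it The Inverse Problem:}
Recover $\gamma$ from $A$, $\omega^2\rho$ and the values in $\Omega$ of one solution $u$ with $g\not\equiv0$.

\medskip
With complex $\gamma$ and $\omega>0$ this is a scalar model for magnetic resonance elastography (\cite{MRE}). With real $\gamma$ and $\omega=0$ it arises in groundwater flow. In both cases the difficulty is that the equation, read as a first order equation for $\gamma$, degenerates where $\nabla u=0$.

We recall what is known. Richter (\cite{Richter}) obtained stability under conditions that exclude degeneracy. Alessandrini (\cite{A86}) allowed critical points in the plane, for real $\gamma$ and $\omega=0$. His scheme, which we also follow, is to bound an integral of $|\gamma_2-\gamma_1|\,|\nabla u|^2$ and then to remove the weight. Alessandrini--Di Cristo--Francini--Vessella (\cite{ADFV}) carried this out in every dimension, again for real $\gamma$ and $\omega=0$, using doubling inequalities and a small ball argument that they attribute to Sincich. Di Fazio--Francini--Raciti--Vessella (\cite{DFRV}) treated the static Lam\'e system in the same way. Bachmayr--Nguyen (\cite{BN}) proved uniqueness for rough real coefficients by applying the Gauss--Green formula on sets of finite perimeter that approximate $\{\gamma_2>\gamma_1\}$.

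For complex $\gamma$ and $\omega\ge0$, H\"older stability is the main theorem of \cite{HMN}, and we know of no other proof in that generality. Our purpose is to give a much shorter one. The hypotheses are as follows.

\begin{definition}{\rm (Piecewise Analytic)}
Let $S\subset\Omega$ be a finite disjoint union of compact analytic hypersurfaces without boundary. A function is piecewise analytic with interface $S$ if it is analytic in $\Omega\setminus S$ and if, near each $p\in S$, its restriction to either side of $S$ extends analytically to a neighborhood of $p$.
\end{definition}

\noindent{\it Assumption 3:}
The matrix $A$ is analytic in $\Omega$, and $\gamma$, $\rho$ are piecewise analytic with some common interface $S$.

\medskip
Fix a small $\sigma>0$, and write $H_{n-1}$ for the Hausdorff measure of dimension $n-1$.

\begin{definition}{\rm (Admissible Pair)}
We call $(\gamma_1,\gamma_2)$ admissible if there are angles $\kappa_1<\dots<\kappa_{\ell+1}=\kappa_1+2\pi$, with all gaps $\kappa_{k+1}-\kappa_k\le\pi-\sigma$, such that $H_{n-1}(E)=0$, where
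\[
E:=\bigl\{x\in\overline\Omega:\ (\gamma_2-\gamma_1)(x)=te^{i\kappa_k}\text{ for some }t>0\text{ and some }k\bigr\}.
\]
\end{definition}

For instance, a pair is admissible whenever $\gamma_2-\gamma_1$ is real. For $k=1,2$ let $L_k=L_{\gamma_k}$, and let $u_k$ solve \eqref{eq:fp} with $\gamma=\gamma_k$ and $g=g_k\not\equiv0$.

\medskip
\noindent{\it Assumption 4:}
The solution $u_1$ is not constant on any ball in $\Omega$.

\medskip
\noindent{\it Remark:}
This condition is not listed in \cite{HMN}, where it is inferred from $g_1\not\equiv0$ by unique continuation. The inference is valid if $\omega>0$ and $\rho$ has no zeros, and also if $\omega=0$ and $g_1$ is not constant. It is not always valid. In the unit ball take $A=I$, $\omega=0$, $g_1=g_2=1$, $\gamma_1=1$ and $\gamma_2=2-|x|^2$. Then $u_1=u_2=1$, and \eqref{eq:main} below is false. We show in Section \ref{sec:nondeg} that every failure of Assumption 4 produces such a counterexample, so only cases in which the estimate is false are excluded.

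\begin{theorem}{\rm (Main Theorem)}
Let $d>0$ and $\Omega_d=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>d\}$. Suppose that Assumptions 1 and 2 hold for $\gamma_1$ and $\gamma_2$, that Assumption 3 holds for $\gamma_1$, and that Assumption 4 holds. Suppose also that $(\gamma_1,\gamma_2)$ is admissible and that the $W^{1,\infty}(\Omega)$ norms of $A$, $\gamma_1$, $\gamma_2$ are at most $\sigma^{-1}$. Then
\begin{equation}\label{eq:main}
\|\gamma_2-\gamma_1\|_{L^\infty(\Omega_d)}
\le C\left(\|\gamma_2-\gamma_1\|_{L^\infty(\partial\Omega)}+\|u_2-u_1\|_{W^{2,1}(\Omega)}\right)^\alpha ,
\end{equation}
where $C>0$ and $\alpha\in(0,1)$ are determined by $\Omega$, $d$, $\sigma$, $g_1$ and the coefficients of $L_1$.

If in addition $\partial\Omega$ and $g_1$ are analytic and the coefficients of $L_1$ are analytic in a neighborhood of $\partial\Omega$, then \eqref{eq:main} holds with $\Omega$ in place of $\Omega_d$.
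\end{theorem}

The proof in \cite{HMN} cuts off $\gamma_2-\gamma_1$ near the edges of each sector and controls the errors by uniform bounds on the areas of level sets. It then covers the critical set of $u_1$ by means of a subanalytic stratification, and applies the \L ojasiewicz and Gagliardo--Nirenberg inequalities. We need none of these steps, for two reasons. First, an admissible difference can pass from one sector to another only through the value $0$, and cutting a function along its zero set produces no error term. Second, the supremum of a Lipschitz function is detected on one small ball, so the shape of the critical set does not matter. We keep from \cite{HMN} the use of classical analytic regularity for $u_1$.

Section \ref{sec:key} contains the key identity and the weighted estimate, Section \ref{sec:crit} the lower bound for $\nabla u_1$, and Section \ref{sec:final} the end of the proof. Section \ref{sec:nondeg} justifies the Remark above. The regularity theorem is recalled in the Appendix. Throughout, constants depend only on the quantities listed in the Main Theorem.

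\section{Key identity on a component and the resulting estimate}\label{sec:key}

Put
\[
\psi=\gamma_2-\gamma_1,\qquad
\varepsilon=\|\psi\|_{L^\infty(\partial\Omega)}+\|u_2-u_1\|_{W^{2,1}(\Omega)},
\]
and fix $M=M(n,\sigma)$ such that $|\psi|\le M$ and $|\nabla\psi|\le M$ on $\overline\Omega$. Since $L_1u_1=L_2u_2=0$,
\begin{equation}\label{eq:F}
F:=\nabla\cdot(\psi A\nabla u_1)=L_2(u_1-u_2).
\end{equation}
The dot product is bilinear, and $\nu$ is the outer unit normal to $\partial\Omega$.

In this section $D$ is any connected component of the open set $\{x\in\Omega:\psi(x)\ne0\}$. Integration over the set where a real $\psi$ is positive is the idea behind \cite{A86,BN}, and a related problem is treated one nodal component at a time in \cite{A14}. The next lemma shows that no approximation of $D$ is needed, however irregular its boundary may be.

\begin{lemma}{\rm (Key Identity)}
Let $\phi=\psi$ on $D$ and $\phi=0$ on $\Omega\setminus D$. Then $\phi\in W^{1,\infty}(\Omega)$, $|\phi|\le|\psi|$ on $\partial\Omega$, and
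\begin{equation}\label{eq:key}
\int_D\psi\,A\nabla u_1\cdot\overline{\nabla u_1}
=\int_{\partial\Omega}\phi\,\overline{u_1}\,(A\nabla u_1\cdot\nu)-\int_D F\,\overline{u_1}.
\end{equation}
\end{lemma}

\begin{proof}
Because $D$ is a component, $\psi=0$ on $\Omega\cap\partial D$. Consider a segment $[x,y]\subset\Omega$. If $x\in D$ and $y\notin D$, it contains a point $z\in\partial D$, so
\[
|\phi(x)-\phi(y)|=|\psi(x)-\psi(z)|\le M|x-y|.
\]
The bound $|\phi(x)-\phi(y)|\le M|x-y|$ is clear if both endpoints, or neither, lie in $D$. Hence $\phi\in W^{1,\infty}(\Omega)$. As $\Omega$ is of class $C^2$, $\phi$ extends continuously to $\overline\Omega$, and $|\phi|\le|\psi|$ there.

The gradient of a Sobolev function vanishes almost everywhere on its zero set (\cite[Lemma 7.7]{GT}). Thus $\nabla\cdot(\phi A\nabla u_1)$ equals $F$ in $D$ and $0$ almost everywhere in $\Omega\setminus D$. Now \eqref{eq:key} is Green's formula on $\Omega$ for the $H^1$ vector field $\phi A\nabla u_1$ and the $H^1$ function $\overline{u_1}$.
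\end{proof}

The identity leads to the following weighted estimate.

\begin{proposition}\label{prop:weighted}
There is a constant $C$, independent of $D$, such that
\[
\int_D|\psi|\,|\nabla u_1|^2\le C\varepsilon^{1/n}.
\]
\end{proposition}

To prove it we must rule out cancellation on the left side of \eqref{eq:key}. This is the only use of admissibility. The argument is the classical one showing that an $H_{n-1}$-null set cannot separate a domain.

\begin{lemma}{\rm (One Sector for Each Component)}\label{lem:sector}
There is $\beta\in\mathbb C$ with $|\beta|=1$ such that $\operatorname{Re}(\beta\psi)\ge\sin(\sigma/2)\,|\psi|$ on $D$.
\end{lemma}

\begin{proof}
The set $D\setminus E$ is dense in $D$ and is the disjoint union of the open sets
\[
D_k=\{x\in D:\ \arg\psi(x)\in(\kappa_k,\kappa_{k+1})\ \operatorname{mod}2\pi\},\qquad k=1,\dots,\ell .
\]
Suppose that a ball $B\subset D$ contains points $x\in D_j$ and $y\in D_k$ with $j\ne k$. For every small $z$ orthogonal to $y-x$, the segment $[x+z,y+z]$ lies in $B$ and joins $D_j$ to $D_k$, so it meets $E$. The orthogonal projection of $E$ to $(y-x)^\perp$ therefore contains an $(n-1)$-dimensional disc. This is impossible, since projections do not increase $H_{n-1}$.

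So each ball in $D$ meets exactly one $D_k$. Overlapping balls give the same $k$, and $D$ is connected, so a single $D_k$ is dense in $D$. With $\beta=e^{-i(\kappa_k+\kappa_{k+1})/2}$ we have $|\arg(\beta\psi)|\le(\pi-\sigma)/2$ on $D_k$, and by continuity on $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
By Assumption 1, $A\nabla u_1\cdot\overline{\nabla u_1}$ is real and at least $\lambda|\nabla u_1|^2$ for some $\lambda>0$. Multiply \eqref{eq:key} by $\beta$ and take real parts. Lemma \ref{lem:sector} and the trace theorem give
\[
\lambda\sin(\sigma/2)\int_D|\psi|\,|\nabla u_1|^2
\le C\|u_1\|_{H^2(\Omega)}^2\|\psi\|_{L^\infty(\partial\Omega)}+\int_\Omega|F|\,|u_1| .
\]
Here $\|\psi\|_{L^\infty(\partial\Omega)}\le M^{1-1/n}\varepsilon^{1/n}$. The two expressions for $F$ in \eqref{eq:F} show that $\|F\|_{L^2}\le C\|u_1\|_{H^2}$ and $\|F\|_{L^1}\le C\varepsilon$. By H\"older's inequality and the embedding $H^1(\Omega)\subset L^{2n/(n-1)}(\Omega)$,
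\[
\int_\Omega|F|\,|u_1|
\le\|F\|_{L^1}^{1/n}\,\|F\|_{L^2}^{1-1/n}\,\|u_1\|_{L^{2n/(n-1)}}
\le C\varepsilon^{1/n}.\qedhere
\]
\end{proof}

\section{The gradient of $u_1$ on small balls}\label{sec:crit}

Let $K=\overline{\Omega_d}$ for the first assertion of the Main Theorem, and $K=\overline\Omega$ for the second. Analytic regularity (see the Appendix) gives the following property at every $p\in\Omega$, and under the hypotheses of the second assertion also at every $p\in\partial\Omega$.

\begin{itemize}
\item[(R)] The point $p$ has a connected open neighborhood $V$ such that $(V\cap\Omega)\setminus S$ has two components if $p\in S$ and one otherwise, and the restriction of $u_1$ to each component extends analytically to $V$.
\end{itemize}

Lower bounds of the next type are derived from doubling inequalities in \cite{ADFV,DFRV}. Qiu--Zheng (\cite{QZ}) obtain one from analyticity, for a different inverse problem.

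\begin{lemma}{\rm (Lower Bound on Small Balls)}\label{lem:lower}
There are $c>0$, $r_0\in(0,1]$ and $N\in\mathbb N$ such that
\[
\int_B|\nabla u_1|^2\ge c\,r^N
\]
for every open ball $B\subset\Omega\setminus S$ of radius $r\le r_0$ that meets $K$.
\end{lemma}

\begin{proof}
Fix a smooth $\eta\ge0$ with compact support in the unit ball and $\int\eta=1$. Let $p\in K$, and let $f$ be one of the extensions in (R). By Assumption 4, $f$ is not constant, so $\partial^\mu\partial_jf(p)\ne0$ for some $j$ and some multi-index $\mu$. Choose $b\in\mathbb C$ and an open neighborhood $V_p\subset V$ of $p$ on which $\operatorname{Re}(b\,\partial^\mu\partial_jf)\ge1$. If $B\subset V_p$ is a ball with center $y$ and radius $r$, integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
r^n&\le|b|\left|\int_B\eta\Bigl(\frac{x-y}r\Bigr)\partial^\mu\partial_jf\,dx\right|
=|b|\,r^{-|\mu|}\left|\int_B(\partial^\mu\eta)\Bigl(\frac{x-y}r\Bigr)\partial_jf\,dx\right|\\
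&\le|b|\,\|\partial^\mu\eta\|_{L^2}\,r^{n/2-|\mu|}\,\|\nabla f\|_{L^2(B)} .
\end{align*}
Thus $\int_B|\nabla f|^2\ge c_f\,r^{n+2|\mu|}$, with $c_f>0$ independent of $B$.

If there are two extensions at $p$, take $V_p$ small enough for both. A ball in $(V_p\cap\Omega)\setminus S$ is connected, so on it $u_1$ coincides with one of the extensions. Cover $K$ by finitely many sets $V_p$, and choose $r_0\le1$ so that every ball of radius at most $r_0$ meeting $K$ lies in one of them. Let $c$ be the least of the finitely many constants $c_f$, and $N$ the largest of the exponents.
\end{proof}

\section{The last step in the proof of the Main Theorem}\label{sec:final}

We use a form of the small ball argument of Sincich, as presented in \cite{ADFV}.

The set $\Sigma=S\cup\partial\Omega$ is a compact $C^2$ hypersurface without boundary. After decreasing $r_0$, no open ball of radius at most $r_0$ tangent to $\Sigma$ meets $\Sigma$. Hence, for every $r\le r_0$, each $x\in\Omega\setminus S$ lies in an open ball $B\subset\Omega\setminus S$ of radius $r$. Indeed, if $\operatorname{dist}(x,\Sigma)\ge r$ we take the ball centered at $x$. Otherwise we take the ball tangent to $\Sigma$ at the point nearest to $x$, on the side of $x$.

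Let $x\in(K\cap\Omega)\setminus S$ with $m:=|\psi(x)|>0$, and take such a ball $B\ni x$ of radius $r=r_0m/(4M)$. On $B$ we have $|\psi|\ge m-2rM\ge m/2$. In particular $B$ lies in one component $D$ of $\{x\in\Omega:\psi(x)\ne0\}$. Lemma \ref{lem:lower} and Proposition \ref{prop:weighted} yield
\[
\frac m2\,c\Bigl(\frac{r_0m}{4M}\Bigr)^N
\le\int_B|\psi|\,|\nabla u_1|^2
\le\int_D|\psi|\,|\nabla u_1|^2
\le C\varepsilon^{1/n}.
\]
Therefore
\[
|\psi(x)|\le C\varepsilon^{\alpha},\qquad \alpha=\frac1{n(N+1)}\in(0,1).
\]
This is trivial where $\psi(x)=0$, and $S$ has measure zero. The numbers $c$, $r_0$, $N$ depend only on $u_1$, $S$, $\Omega$ and $K$, so $C$ and $\alpha$ are independent of $\gamma_2$ and $g_2$. The two choices of $K$ give the two assertions of the theorem.\qed

\section{On Assumption 4}\label{sec:nondeg}

\begin{proposition}
Let Assumptions 1, 2 and 3 hold for $\gamma_1$, and let $g_1\not\equiv0$. Then Assumption 4 holds in each of the following cases:
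\begin{itemize}
\item[\rm(a)] $\omega^2\rho$ does not vanish identically on any ball in $\Omega$;
\item[\rm(b)] $\omega^2\rho\equiv0$ and $g_1$ is not constant.
\end{itemize}
If Assumption 4 fails, there is a coefficient $\gamma_2\ne\gamma_1$ satisfying Assumptions 1, 2 and 3 such that $(\gamma_1,\gamma_2)$ is admissible and $\varepsilon=0$ for $g_2=g_1$. In that case \eqref{eq:main} is false for all small $\sigma$ and $d$.
\end{proposition}

\begin{proof}
Suppose that $u_1$ equals a constant $a$ on a ball. The equation gives $\omega^2\rho a=0$ on that ball, so $a=0$ in case (a). In both cases $v=u_1-a$ solves $L_1v=0$ in $\Omega$.

Let $O\ne\emptyset$ be the interior of $\{v=0\}$, let $p\in\Omega\cap\overline O$, and take $V$ as in (R). By analyticity $v$ vanishes on one component of $(V\cap\Omega)\setminus S$. If $p\notin S$, this gives $p\in O$. If $p\in S$, the extension of $v$ from the other side solves an elliptic equation with analytic coefficients near $p$. Its Cauchy data on $S$ vanish because $v\in H^2(\Omega)$. By uniqueness in the Cauchy--Kovalevskaya theorem it is zero near $p$, so again $p\in O$. As $\Omega$ is connected, $v\equiv0$. Then $g_1\equiv a$, which is excluded in both cases.

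For the last claim, let $u_1$ be constant on a ball $B$ with center $y$ and radius $r$. We may assume $\overline B\subset\Omega\setminus S$. Put
\[
\gamma_2=\gamma_1+t\,\bigl(\max\{r^2-|x-y|^2,\,0\}\bigr)^2,\qquad t>0 .
\]
Assumption 1 holds, and Assumption 3 holds with interface $S\cup\partial B$. Assumption 2 holds for small $t$, since invertibility of $L_\gamma:H^2\cap H^1_0\to L^2$ is an open condition. The difference $\psi$ is real, so the pair is admissible. Finally $\psi=0$ on $\partial\Omega$, and $\psi\nabla u_1\equiv0$ gives $u_2=u_1$.
\end{proof}

\section{Appendix}

Property (R) is also the starting point of \cite{HMN}, where it is obtained by reflection across $S$. We state the classical theorem behind it and check its hypotheses. See \cite[Chapter 6]{Morrey} or \cite{CDN}.

\begin{theorem}{\rm (Analytic Regularity)}
An $H^2$ solution $v$ of a homogeneous linear properly elliptic system of second order with analytic coefficients is analytic in the interior of its domain. Suppose that, near a boundary point $p$, the boundary is analytic, the coefficients extend analytically across it, and $v$ satisfies boundary conditions of order at most one with analytic coefficients and data. If the complementing (Shapiro--Lopatinskii) condition holds, then $v$ extends analytically to a neighborhood of $p$.
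\end{theorem}

Since $\operatorname{Im}A$ is antisymmetric, the principal part of $\gamma_1^{-1}L_1$ is $\sum(\operatorname{Re}a_{ij})\partial_i\partial_j$. It is real and elliptic, and its coefficients are analytic across $S$. The theorem gives (R) directly at points of $\Omega\setminus S$. It also gives (R) on $\partial\Omega$ under the additional hypotheses of the Main Theorem, because the Dirichlet condition is complementing.

Near $p\in S$ use normal coordinates $(y,t)$ for $S$ in the analytic metric $(\operatorname{Re}A)^{-1}$, centered at $p$. Then $S=\{t=0\}$ and, up to sign, the principal symbol is $\tau^2+q(y,t,\xi)$ with $q$ positive definite in $\xi$. The functions $v_\pm(y,t)=u_1(y,\pm t)$, $t>0$, solve two uncoupled elliptic equations whose coefficients extend analytically across $t=0$. Since $u_1\in H^2$, they satisfy
\[
v_+-v_-=0,\qquad\partial_tv_++\partial_tv_-=0\qquad\text{at }t=0 .
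\]
For $\xi\ne0$, the decaying solutions of the principal part frozen at $p$ are $c_\pm e^{iy\cdot\xi-t\sqrt{q(0,0,\xi)}}$. The boundary conditions force $c_+-c_-=c_++c_-=0$, that is, $c_\pm=0$. So the complementing condition holds, and (R) follows at $p$.

\begin{thebibliography}{99}

\bibitem{A86} G. Alessandrini, An identification problem for an elliptic equation in two variables, {\it Ann. Mat. Pura Appl.} 145 (1986), 265--295.

\bibitem{A14} G. Alessandrini, Global stability for a coupled physics inverse problem, {\it Inverse Problems} 30 (2014), 075008; arXiv:1404.1275.

\bibitem{ADFV} G. Alessandrini, M. Di Cristo, E. Francini and S. Vessella, Stability for quantitative photoacoustic tomography with well chosen illuminations, {\it Ann. Mat. Pura Appl.} 196 (2017), 395--406; arXiv:1505.03657.

\bibitem{BN} M. Bachmayr and V. K. Nguyen, Identifiability of diffusion coefficients for source terms of non-uniform sign, arXiv:1809.05178.

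\bibitem{CDN} M. Costabel, M. Dauge and S. Nicaise, {\it Corner Singularities and Analytic Regularity for Linear Elliptic Systems. Part I: Smooth Domains}, hal-00453934, 2010.

\bibitem{DFRV} G. Di Fazio, E. Francini, F. Raciti and S. Vessella, Stable determination of a Lam\'e coefficient by one internal measurement of displacement, arXiv:1702.01775.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HMN} N. Honda, J. McLaughlin and G. Nakamura, Conditional stability for a single interior measurement, {\it Inverse Problems} 30 (2014), 055001. Our comments refer to the preprint, arXiv:1306.4433.

\bibitem{Morrey} C. B. Morrey, Jr., {\it Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\bibitem{MRE} R. Muthupillai, D. J. Lomas, P. J. Rossman, J. F. Greenleaf, A. Manduca and R. L. Ehman, Magnetic resonance elastography by direct visualization of propagating acoustic strain waves, {\it Science} 269 (1995), 1854--1857.

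\bibitem{QZ} L. Qiu and S. Zheng, Magneto-acousto-electric tomography with magnetic field measurements: modeling, inversion and stability, arXiv:2603.01510.

\bibitem{Richter} G. R. Richter, An inverse problem for the steady state diffusion equation, {\it SIAM J. Appl. Math.} 41 (1981), 210--221.

\end{thebibliography}

\end{document}
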